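\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{microtype,amsmath,amssymb,amsthm}
\usepackage[a4paper,includeheadfoot,total={5.9in,9.5in}]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\bip}{\mathrm{bip}}
\newcommand{\Pum}{\textup{\textsc{pum}}}
\newcommand{\MTJ}{\textup{\textsc{mtj}}}
\newcommand{\TAR}{\textup{\textsc{tar}}}
\newcommand{\pw}{\textup{\textsc{pw}}}

\begin{document}

\title{Short Proofs for Independent Set Reconfiguration Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
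\maketitle

\begin{abstract}
An independent set can be turned into any other of the same size if enough tokens may jump at once, or if enough tokens may wait in a buffer. De~Berg, Jansen and Mukherjee proved that a buffer of size $\max(\pw(G),1)$ always suffices, where $\pw(G)$ is the pathwidth of the graph. They also bounded the jump size needed for a hereditary graph class, from above and below, in terms of its largest bipartite pumpkin. We give short proofs of both theorems. Both start by reducing to two sets whose union contains no third independent set of the same size. The pathwidth bound then follows from one counting identity. The pumpkin bound follows, with a smaller bounding function, from an alternating tree.
\end{abstract}

\section{Introduction}

In independent set reconfiguration, tokens lie on pairwise non-adjacent vertices of a graph, and they have to reach a prescribed target set without ever becoming adjacent. Under \emph{Token Addition Removal} (TAR)~\cite{Ito11}, tokens travel one at a time between the graph and a buffer. Under \emph{Multiple Token Jumping} (MTJ)~\cite{BJM16}, which extends the token jumping rule of~\cite{KMM12}, several tokens change position in one step. The least buffer size that connects any two equally large independent sets of~$G$ is the \emph{threshold} $\TAR(G)$, and the least such jump size is the threshold $\MTJ(G)$.

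De Berg, Jansen and Mukherjee~\cite{BJM16} introduced these thresholds and proved one main result for each. For TAR it is the bound
\[
\TAR(G)\le \max(\pw(G),1),
\]
which is attained by $K_{n,n}$~\cite[Theorem~13]{BJM16}. Their proof selects a minimal nonempty set of target vertices that is at least as large as its neighborhood. It bounds the neighborhoods of the prefixes of this set by a case analysis~\cite[Lemma~12]{BJM16}, and then analyzes an algorithm that maintains the buffer. The result for MTJ~\cite[Theorem~9]{BJM16} concerns \emph{pumpkins}, which consist of internally disjoint odd paths between two vertices. If the largest pumpkin in a bipartite member of a hereditary class~$\Pi$ has $k$ vertices, then
\[
k/2\le \MTJ(\Pi)\le (k^3+k^2)^{k^2+1}+1,
\]
and the upper bound also holds for any single graph whose largest pumpkin has $k$ vertices. This proof reduces to so-called bistable graphs, applies Dirac's theorem on long paths and cycles, and treats three types of subtrees of a depth-first search tree separately.

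Later work related TAR reconfiguration to the treewidth of cobipartite graphs~\cite{LM19} and to directed pathwidth~\cite{BMP21}, and gave approximation algorithms for graphs of bounded treewidth~\cite{HOST26}. We know of no later proof of either of the two theorems.

\subparagraph*{Our contribution.}
We prove both theorems in full, using no result of~\cite{BJM16}. Let $I$ and $J$ be disjoint independent sets of size~$n$. If $I\cup J$ contains a third independent set of size~$n$, we reconfigure via that set and apply induction. So we may assume that there is none; we call such a pair \emph{irreducible} (Lemma~\ref{lem:reduce}).

For the pathwidth theorem (Theorem~\ref{thm:tar}) we sweep once through a path decomposition, keeping tokens on~$J$ to the left of the current bag and on~$I$ to its right. The unoccupied vertices outside the bag also form an independent set. By irreducibility that set cannot be large, so the occupied set cannot be small. This count replaces the prefix lemma and the analysis of the buffer.

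For the pumpkin theorem (Theorem~\ref{thm:mtj}) we use a spanning tree that branches in only one partite set. It bounds both the diameter and the maximum degree, and all paths that we build from it automatically have the parity a pumpkin requires. Dirac's theorem and the classification of subtrees are no longer needed, and the upper bound drops to $(k/2)^{k^2/4}$.

Several ingredients have appeared before. Irreducible pairs are essentially the bistable graphs of~\cite{BJM16}, known in matching theory as elementary bipartite graphs~\cite{LP86}. The restriction to the symmetric difference, the lower bound for MTJ, and the idea of routing the paths of a pumpkin through sibling subtrees also come from~\cite{BJM16}. Bulteau, Marchand and Ponty~\cite{BMP21} split instances at an intermediate independent set in their separation lemma. Dyer, Greenhill and M\"uller~\cite{DGM21} use a sweep of a path decomposition, together with a complementary independent set, as a canonical path and its encoding in the sense of Jerrum and Sinclair~\cite{JS89}; see also~\cite{Marin25}. Our spanning tree is the usual alternating tree of a matching. What we add is the observation that on an irreducible pair the plain sweep already achieves the sharp buffer bound, and the use of alternating trees to find pumpkins.

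\subparagraph*{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:reconfig} defines the two models and gives the reduction. Sections~\ref{sec:mtj} and~\ref{sec:tar} treat MTJ and TAR, respectively, and can be read independently.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $G[S]$ for the subgraph induced by~$S$, and $N_G(S)$ for the set of vertices outside~$S$ with a neighbor in~$S$. A class~$\Pi$ is \emph{hereditary} if it is closed under taking induced subgraphs, and $\Pi_\bip$ is the class of its bipartite members. We use two textbook facts (see~\cite{Diestel}), both only in Section~\ref{sec:mtj}.

\begin{fact}[Hall]\label{fact:hall}
A bipartite graph $H$ with partite sets $I$ and $J$ of equal size has a perfect matching if $|N_H(S)|\ge |S|$ for all $S\subseteq J$.
\end{fact}

\begin{fact}[Menger, Whitney]\label{fact:cycle}
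If a connected graph on at least three vertices stays connected after the deletion of any one vertex, then any two of its vertices lie on a common cycle.
\end{fact}

A \emph{path decomposition} of $G$ is a sequence $(X_1,\ldots,X_r)$ of vertex sets, called \emph{bags}, such that every edge lies within some bag and the bags containing any given vertex form a nonempty interval. Its \emph{width} is $\max_t|X_t|-1$. The \emph{pathwidth} $\pw(G)$ is the least width of a path decomposition; it does not increase when vertices are deleted. A decomposition is \emph{nice} if $X_1=X_r=\emptyset$ and each bag arises from the previous one by inserting (\emph{introducing}) or deleting (\emph{forgetting}) one vertex. Any decomposition can be made nice without increasing its width: add an empty bag at each end, and pass between consecutive bags via their intersection, one vertex at a time.

\section{Definitions and a Reduction for Reconfiguration}\label{sec:reconfig}

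Let $I$ and $J$ be independent sets of equal size in~$G$, and consider sequences of independent sets $I=W_0,W_1,\ldots,W_m=J$.

\subparagraph*{Multiple Token Jump (MTJ).}
Such a sequence is a \emph{$k$-MTJ reconfiguration} if $|W_i|=|I|$ and $|W_i\setminus W_{i-1}|\le k$ for $1\le i\le m$. The threshold $\MTJ(G)$ is the least $k\ge0$ for which any two independent sets of equal size are joined by a $k$-MTJ reconfiguration. For a class~$\Pi$ we put $\MTJ(\Pi):=\sup_{G\in\Pi}\MTJ(G)$.

\subparagraph*{Token Addition Removal (TAR).}
The sequence is a \emph{$k$-TAR reconfiguration} if consecutive sets differ by the addition or removal of at most one vertex, and $|W_i|\ge |I|-k$ for all~$i$. The threshold $\TAR(G)$ is defined in the same way as $\MTJ(G)$.

\subparagraph*{Irreducible pairs.}
In both models, only the following instances have to be solved.

\begin{definition}[Irreducible pair]
An \emph{irreducible pair of rank $n\ge1$} in $G$ is a pair $(I,J)$ of disjoint independent sets of size~$n$ such that $I\cup J$ contains no third independent set of size~$n$.
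\end{definition}

For $n\ge2$, a set of size $n+1$ has at least three subsets of size~$n$. This gives the following.

\begin{observation}\label{obs:max}
If $(I,J)$ is irreducible of rank $n\ge2$, then every independent set $W\subseteq I\cup J$ satisfies $|W|\le n$, with equality only for $W=I$ and $W=J$.
\end{observation}

\begin{lemma}\label{lem:reduce}
Fix one of the two models. If every irreducible pair $(I,J)$ in $G$ has a $k$-reconfiguration within $G[I\cup J]$, then the threshold of $G$ is at most~$k$.
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be independent sets of equal size. Put $C:=U\cap U'$, $I:=U\setminus U'$ and $J:=U'\setminus U$. We reconfigure $U$ to $U'$ by induction on $n:=|I|=|J|$, the case $n=0$ being trivial. No edge joins $C$ to $I\cup J$, so independent subsets of $I\cup J$ stay independent when $C$ is added.

If $(I,J)$ is irreducible, add $C$ to every set in the given reconfiguration. Otherwise $I\cup J$ contains a third independent set~$K$ of size~$n$, which must meet both $I$ and~$J$. Then $W:=C\cup K$ is an independent set of size $|U|$ with $|U\setminus W|<n$ and $|W\setminus U'|<n$. By induction we can reconfigure $U$ to~$W$, and then $W$ to~$U'$.
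\end{proof}

\section{Threshold for Multiple Token Jumps in Terms of Pumpkin Size}\label{sec:mtj}

An irreducible pair of rank $n$ can be reconfigured by one jump of $n$ tokens, so our task is to bound the rank.

\begin{definition}[Pumpkin~\cite{BJM16}]
A \emph{pumpkin} is the union of two or more internally vertex-disjoint paths of odd length between the same two vertices. We write $\Pum(G)$ for the largest number of vertices in a pumpkin that is a (not necessarily induced) subgraph of~$G$, with $\Pum(G)=0$ if there is none. For a class $\Pi$ we put $\Pum(\Pi):=\sup_{G\in\Pi}\Pum(G)$.
\end{definition}

Every even cycle is a pumpkin, and every pumpkin has an even number of vertices.

\begin{lemma}\label{lem:rank}
Let $(I,J)$ be irreducible of rank $n\ge2$ in $G$, let $H:=G[I\cup J]$, and let $p:=\Pum(H)/2$. Then $p\ge2$ and $n\le p^{p(p-1)}$.
\end{lemma}

\begin{proof}
For $S\subseteq J$, the set $S\cup(I\setminus N_H(S))$ is independent and has size $n+|S|-|N_H(S)|$. Observation~\ref{obs:max} therefore gives
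\begin{equation}\label{eq:hall}
|N_H(S)|\ge |S|,\quad\text{with equality only if $S=\emptyset$ or $S=J$.}
\end{equation}
By Fact~\ref{fact:hall}, $H$ has a perfect matching. Fix one, and write $x'$ for the partner of a vertex~$x$.

\begin{claim}\label{claim:tree}
Every vertex $v$ is the root of a spanning tree of $H$ in which each vertex in the partite set of $v$ has exactly one child.
\end{claim}

\begin{claimproof}
By symmetry let $v\in I$. Start with the tree $T$ consisting of the edge~$vv'$. While some $w\in J\cap V(T)$ has a neighbor $x\notin V(T)$, attach the path $wxx'$ to~$T$. Here $x'$ is new as well, because $V(T)$ is always a union of matched pairs. Throughout, each $I$-vertex of $T$ has its partner as its only child. When the process stops, the nonempty set $S:=J\cap V(T)$ satisfies $|N_H(S)|\le |I\cap V(T)|=|S|$. By~\eqref{eq:hall} we get $S=J$, so $T$ is spanning.
\end{claimproof}

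The root $v$ has degree one in this tree, so $H-v$ is connected for every~$v$. By Fact~\ref{fact:cycle}, any two vertices of $H$ lie on a common cycle. Cycles of $H$ are even, hence pumpkins, and so they have at most $2p$ vertices. It follows that $p\ge2$ and that $H$ has diameter at most~$p$.

\begin{claim}\label{claim:degree}
Every vertex $v$ has degree at most $p^{p-1}$ in $H$.
\end{claim}

\begin{claimproof}
Again let $v\in I$. In the tree of Claim~\ref{claim:tree}, let $T'$ be the union of the paths from $v$ to its neighbors in~$H$. Every leaf (childless vertex) of $T'$ is adjacent to~$v$ in~$H$. A path from the root to a leaf is thus a single edge or closes up to a cycle, so $T'$ has depth at most $2p-1$.

Suppose that $w\in J$ has $d\ge2$ children in~$T'$. For each child, descend from $w$ through that child to a leaf, and then take the edge to~$v$. This gives $d$ internally disjoint paths from $w\in J$ to $v\in I$, each of odd length at least three. They form a pumpkin on at least $2d+2$ vertices, so $d\le p-1$.

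Thus every $J$-vertex of $T'$ has at most $p-1$ children, while every $I$-vertex has one. So $T'$ has at most $(p-1)^i$ vertices at depth $2i+1$. All neighbors of $v$ lie at odd depth in~$T'$, and hence their number is at most
\[
\sum_{i=0}^{p-1}(p-1)^i\le\sum_{i=0}^{p-1}\binom{p-1}{i}(p-1)^i=p^{p-1}.\qedhere
\]
\end{claimproof}

Fix a vertex $z$. The vertices whose distance from $z$ has the same parity as $p$ form a partite set, so there are $n$ of them. Each is the end of a walk of length exactly $p$ from~$z$: follow a shortest path, and then go back and forth along an edge. By Claim~\ref{claim:degree} there are at most $(p^{p-1})^p$ such walks.
\end{proof}

Put $g(k):=(k/2)^{k^2/4}$ for even $k\ge2$, with $g(0):=1$ and $g(\infty):=\infty$. This function is non-decreasing and satisfies $g(k)\le(k^3+k^2)^{k^2+1}+1$, so the next theorem implies~\cite[Theorem~9]{BJM16}.

\begin{theorem}\label{thm:mtj}
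Every graph $G$ satisfies $\MTJ(G)\le g(\Pum(G))$, and every hereditary class $\Pi$ satisfies
\[
\Pum(\Pi_\bip)/2\le\MTJ(\Pi)\le g(\Pum(\Pi_\bip)).
\]
\end{theorem}

\begin{proof}
\textbf{Upper bounds.} Let $(I,J)$ be irreducible of rank $n$ in~$G$, and let $H:=G[I\cup J]$. One jump of $n$ tokens takes $I$ to~$J$. We have $n\le g(\Pum(H))$, trivially if $n=1$ and by Lemma~\ref{lem:rank} otherwise. Moreover $\Pum(H)\le\Pum(G)$, and $H\in\Pi_\bip$ whenever $G\in\Pi$. Both upper bounds now follow from Lemma~\ref{lem:reduce}.

\medskip\noindent
\textbf{Lower bound.} Let $P$ be a pumpkin on $2n$ vertices in a graph $G\in\Pi_\bip$, and let $H:=G[V(P)]\in\Pi_\bip$. Number the edges consecutively along each path of~$P$, starting from one. The odd-numbered edges of any one path and the even-numbered edges of all other paths form a perfect matching of~$H$. In particular, both partite sets of $H$ have size~$n$. As there are at least two paths, every edge of $P$ lies in one of these matchings.

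An independent set of size $n$ in $H$ contains exactly one end of each edge of a perfect matching, and hence exactly one end of each edge of~$P$. Since $P$ is connected and spans~$H$, the set is one of the two partite sets. Passing from one to the other therefore takes a jump of $n$ tokens, and $\MTJ(\Pi)\ge\MTJ(H)\ge n$.
\end{proof}

\section{Threshold for Token Addition Removal in Terms of Pathwidth}\label{sec:tar}

The proof of the pathwidth theorem needs only Observation~\ref{obs:max} and Lemma~\ref{lem:reduce}.

\begin{theorem}\label{thm:tar}
Every graph $G$ satisfies $\TAR(G)\le\max(\pw(G),1)$.
\end{theorem}

\begin{proof}
Let $k:=\max(\pw(G),1)$. By Lemma~\ref{lem:reduce} it suffices to reconfigure an irreducible pair $(I,J)$ within $G[I\cup J]$. If its rank $n$ is one, then a buffer of size one suffices, so let $n\ge2$.

Take a nice path decomposition $(X_1,\ldots,X_r)$ of $G[I\cup J]$ of width at most~$k$. Let $L_t$ be the set of vertices that occur only in bags before~$X_t$, and $R_t$ the set of those that occur only in bags after~$X_t$. No edge joins $L_t$ to $R_t$, so both
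\[
A_t:=(J\cap L_t)\cup(I\cap R_t)\qquad\text{and}\qquad B_t:=(I\cap L_t)\cup(J\cap R_t)
\]
are independent. Together with $X_t$ they partition $I\cup J$, so
\begin{equation}\label{eq:count}
|A_t|+|B_t|+|X_t|=2n.
\end{equation}
We have $A_1=I$ and $A_r=J$. As $t$ increases, $A_t$ loses a vertex of $I$ when that vertex is introduced, gains a vertex of $J$ when that vertex is forgotten, and otherwise stays the same. It remains to show that $|A_t|\ge n-k$ for all~$t$.

Call $t$ \emph{bad} if $|A_t|\le n-k-1$. We know that $|X_t|\le k+1$, and $|B_t|\le n$ by Observation~\ref{obs:max}. Hence~\eqref{eq:count} forces
\[
|X_t|=k+1\quad\text{and}\quad |B_t|=n\qquad\text{for every bad $t$.}
\]
Suppose that $t$ is bad. As $X_t$ has the largest possible size, $1<t<r$ and there are $u,v\in X_t$ with $X_{t-1}=X_t\setminus\{u\}$ and $X_{t+1}=X_t\setminus\{v\}$. These two bags have size~$k$, so neither $t-1$ nor $t+1$ is bad. Thus $|A_{t-1}|>|A_t|$, which means that $u\in I$, and $|A_{t+1}|>|A_t|$, which means that $v\in J$. But $B_t$ contains neither $u$ nor~$v$. So it is a third independent set of size~$n$ in $I\cup J$, contradicting irreducibility.
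\end{proof}

\section{Conclusion}

Both main theorems of~\cite{BJM16} reduce to pairs with no intermediate independent set of the same size. For such a pair, the sweep of any nice path decomposition of width $k\ge1$ uses a buffer of size at most~$k$, and alternating trees bound the rank in terms of the largest pumpkin. The first bound is sharp, but the second leaves a gap. For graphs whose pumpkins have at most $k$ vertices, Theorem~\ref{thm:mtj} gives an MTJ threshold of $2^{O(k^2\log k)}$, whereas the construction in~\cite[Proposition~10]{BJM16} has threshold $2^{\Omega(k)}$. It would be interesting to know whether jumps of size $2^{O(k)}$ always suffice.

\end{document}
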